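\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propn}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cory}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{eg}{Example}

\newcommand\Z{\mathbb Z}\newcommand\N{\mathbb N}\newcommand\Q{\mathbb Q}
\newcommand\F{\mathbb F}\newcommand\K{\mathbb K}\newcommand\cO{\mathcal O}
\newcommand\cA{\mathcal A}\newcommand\cR{\mathcal R}
\newcommand\al{\alpha}\newcommand\be{\beta}\newcommand\ga{\gamma}
\newcommand\la{\lambda}\newcommand\ka{\kappa}\newcommand\si{\sigma}
\newcommand\eps{\varepsilon}\renewcommand\phi{\varphi}
\newcommand\bmu{{\boldsymbol\mu}}\newcommand\bnu{{\boldsymbol\nu}}
\newcommand\bka{{\boldsymbol\kappa}}\newcommand\bbe{{\boldsymbol\beta}}
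\newcommand\vn{\varnothing}
\newcommand\ls{\leqslant}\newcommand\gs{\geqslant}
\newcommand\sym{\mathfrak S}\newcommand\hsym{\hat{\mathfrak S}}
\newcommand\halt{\hat{\mathfrak A}}
\newcommand\Par{\mathscr P}
\newcommand\pstp[1]{\mathscr P_p^{\rho,#1}}
\newcommand\stp[1]{\mathscr P_0^{\rho,#1}}
\newcommand\rstp[1]{\mathscr{RP}_p^{\rho,#1}}
\newcommand\Sp[1]{\mathrm S(#1)}\newcommand\SpK[1]{\mathrm S_\K(#1)}
\newcommand\Dm[1]{\mathrm D(#1)}
\newcommand\ket[1]{|#1\rangle}
\newcommand\lr[2]{\operatorname{c}(#1;#2)}
\newcommand\Res{\operatorname{Res}}\newcommand\Tr{\operatorname{Tr}}
\newcommand\Mt{\mathtt M}\newcommand\Qt{\mathtt Q}

\begin{document}

\title[Decomposition numbers for spin RoCK blocks]{Decomposition numbers for abelian defect
spin RoCK blocks via relative traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Fayers, Kleshchev and Morotti for the decomposition
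numbers of abelian defect RoCK blocks of double covers of symmetric groups. It uses no Morita
equivalence, Cartan invariants or canonical bases. Inducing characters determines the
decomposition matrix up to a unitriangular adjustment. We show that the adjustment is trivial by
taking the relative trace of a central idempotent for a smaller double cover, and reading its
eigenvalues from Schur's degree formula.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The decomposition numbers of the symmetric groups and their double covers are unknown in general.
The \emph{RoCK blocks} are one of the few large families in which they can be written down. For
symmetric groups, Chuang and Kessar \cite{CK} showed that a RoCK block with abelian defect groups
is Morita equivalent to a block of a wreath product, and Chuang and Tan \cite{CT} expressed its
decomposition numbers through Littlewood--Richardson coefficients. James, Lyle and Mathas
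\cite{JLM} treated the corresponding blocks of Hecke algebras by more direct methods.

Now let $p=2\ell+1$ be an odd prime and $\hsym_n$ a proper double cover of $\sym_n$. Kleshchev and
Livesey \cite{KL1} introduced spin RoCK blocks of $\hsym_n$ and used quiver Hecke superalgebras to
prove an analogue of the Chuang--Kessar theorem. They later gave a group-theoretic proof over a
discrete valuation ring \cite{KL2}, and Kleshchev \cite{K2} extended the equivalence to arbitrary
defect. Fayers \cite{F} computed the canonical basis in the matching weight spaces of the Fock
space of Leclerc and Thibon \cite{LT}, and conjectured a formula for the decomposition numbers.
The conjecture was proved by Fayers, Kleshchev and Morotti \cite{FKM}. Their proof combines the
canonical basis with the equivalence of \cite{KL1} and a computation of the Cartan matrix of a
wreath superproduct. The purpose of this paper is to prove their theorem without any of these
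three ingredients.

The statement needs some notation. A strict partition $\la$ labels an irreducible spin supermodule
in characteristic $0$, whose reduction modulo $p$ we call $\Sp\la$. A restricted $p$-strict
partition $\mu$ labels an irreducible spin supermodule $\Dm\mu$ in characteristic $p$. We write
$h(\la)$ for the number of positive parts of $\la$, and $a(\la)\in\{0,1\}$ for the parity of the
number of its positive even parts. Littlewood--Richardson coefficients are written
$\lr\al{\si,\tau}$ and inverse Kostka polynomials $K^{-1}_{\al\si}(t)$. Rouquier bar-cores and
bar-quotients are defined in Section~\ref{Srouq}.

\begin{mainthm}[\cite{FKM}]
Let $1\ls d<p$ and let $\rho$ be a $d$-Rouquier $p$-bar-core. Let $\la$ be strict and $\mu$
restricted $p$-strict, each with $p$-bar-core $\rho$ and $p$-bar-weight $d$, and with
$p$-bar-quotients $(\la^{(0)},\dots,\la^{(\ell)})$ and $(\mu^{(0)},\dots,\mu^{(\ell)})$. Then
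\[
[\Sp\la:\Dm\mu]=2^{\lfloor\frac12(h(\la^{(0)})+a(\la))\rfloor}
\sum K^{-1}_{\la^{(0)}\si^{(0)}}(-1)\prod_{i=1}^\ell
\lr{\la^{(i)}}{\si^{(i)},\tau^{(i)}}\,\lr{\mu^{(i-1)}}{\si^{(i-1)},{\tau^{(i)}}'},
\]
where $\si^{(0)},\dots,\si^{(\ell-1)},\tau^{(1)},\dots,\tau^{(\ell)}$ run over all partitions and
$\si^{(\ell)}=\vn$.
\end{mainthm}

Our proof has two parts.

In Section~\ref{Sproj} we regard characters as symmetric functions. The theorem then says that the
indecomposable projective characters are certain products of Schur functions. Gelfand--Graev
induction becomes multiplication by a complete symmetric function, and this proves the statement up
to a unitriangular matrix. The ideas in this part are not new. The Gelfand--Graev words come from
\cite{KL1}, following \cite{EK}; their effect on characters was found in \cite[\S6.2]{FKM}; and the
triangularity argument is a shortened form of \cite[\S\S6.3, 6.5]{FKM}, which has a non-spin
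forerunner in \cite{JLM}.

In Section~\ref{Strace} we show that the unitriangular matrix is the identity. This is the new
part. We cut an indecomposable projective lattice down to its extreme constituents, and obtain a
lattice $M$ which is still indecomposable. By induction on the weight, certain central idempotents
for $\hsym_{n-p}$ preserve $M$, although they do not lie in the integral group ring. Their relative
traces are therefore endomorphisms of $M$. Because $d<p$, the degree formula shows that every
eigenvalue of these endomorphisms is zero or a unit, and this forces $M$ to be homogeneous.
Relative traces are classical, and restriction to $\sym_{n-p}\times\sym_p$ together with degree
calculations already appears in \cite{CK}; we have not seen them combined in this way before.

We quote only general facts about symmetric functions and spin representations, which are stated
in Sections~\ref{Scomb} and~\ref{Srep}, and basic modular representation theory. Everything
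specific to RoCK blocks is proved here, including some combinatorial lemmas that overlap with
\cite[\S4.1]{KL1} and \cite[\S\S3, 6.4]{FKM}.

\section{Combinatorial preliminaries}\label{Scomb}

Put $I=\{0,\dots,\ell\}$ and $J=\{0,\dots,\ell-1\}$. For $U\subseteq\N_0$ put
$U+1=\{u+1\mid u\in U\}$.

\subsection{Partitions and the abacus}

We identify a partition $\la$ with its Young diagram and write $\la'$ for its conjugate. The sets
of $I$-tuples and $J$-tuples of partitions of total size $c$ are denoted $\Par^I(c)$ and
$\Par^J(c)$.

\begin{lemma}\label{recon}
A partition of $c\gs3$ is determined by the set of partitions of $c-1$ that it contains.
\end{lemma}

\begin{proof}
If this set has more than one member, the partition is their union. Otherwise the partition is a
rectangle. If two different rectangles of size $c$ share $c-1$ nodes, then each differs from their
intersection by a whole row or column consisting of a single node, so they are $(2)$ and $(1^2)$.
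\end{proof}

A partition is \emph{strict} if its positive parts are distinct, and \emph{$p$-strict} if only
multiples of $p$ are repeated. A $p$-strict $\la$ is \emph{restricted} if $\la_r-\la_{r+1}\ls p$
for all $r$, with strict inequality when $p\mid\la_r$. To remove a \emph{$p$-bar} is to reduce a
part by $p$, or to delete two parts with sum $p$, so as to leave a $p$-strict partition. Removing
as many $p$-bars as possible gives the \emph{$p$-bar-core}, and the number removed is the
\emph{$p$-bar-weight}; we shorten these to \emph{core} and \emph{weight}.

We draw a $p$-strict partition on an abacus with runners $0,\dots,p-1$, where position $mp+i$ is
at \emph{level} $m$ on runner $i$. There is one bead for each positive part, and an unlimited
supply of beads at position $0$. Adding a node in column $x+1$ takes a bead from $x$ to $x+1$; we
call this a \emph{move}. If $x$ is on runner $i$, the \emph{residue} of the move, and of the node,
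is $\min\{i,p-1-i\}$. The \emph{content} of a partition is the multiset of residues of its nodes.
Two $p$-strict partitions of the same size have the same core exactly when they have the same
content \cite[Theorem~5]{MY}. Increasing a part by $p$ adds one node of residue $\ell$ and two of
every other residue.

A \emph{path} is a sequence of moves through strict partitions. Let $g^{\la/\ka}$ be the number of
paths from $\ka$ to $\la$, and let $g^\la=g^{\la/\vn}$. Schur's formula \cite[Chapter~10]{HH} is
\begin{equation}\label{schur}
g^\la=\frac{|\la|!}{\prod_r\la_r!}\prod_{r<s\ls h(\la)}\frac{\la_r-\la_s}{\la_r+\la_s}.
\end{equation}

\subsection{Symmetric functions}

We follow \cite{M}. Let $\Lambda$ be the ring of symmetric functions over $\Q$, with its usual
elements $h_k$, $e_k$, $s_\si$, and put $q_k=\sum_{u+w=k}h_ue_w$. The $q_k$ generate a subring
$\Gamma$. It has bases $\{P_\la\}$ and $\{Q_\la\}$ indexed by strict partitions, with
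$Q_\la=2^{h(\la)}P_\la$. The integer $K^{-1}_{\la\si}(-1)$ is the coefficient of $s_\si$ in
$P_\la$.

Let $\theta:\Lambda\to\Gamma$ be the ring homomorphism with $\theta(h_k)=q_k$. The identity
$\sum_\si\theta(s_\si)(x)s_\si(y)=\sum_\la Q_\la(x)P_\la(y)$ of \cite[III.4, III.8]{M} gives
\begin{equation}\label{theta}
\theta(s_\si)=\sum_{\la\text{ strict}}K^{-1}_{\la\si}(-1)\,Q_\la.
\end{equation}
In degree $n$, the map $\theta$ multiplies the coefficient of $x_1\cdots x_n$ by $2^n$, as one sees
on products of the $h_k$. This coefficient is positive in every Schur function of degree $n$. Hence
\begin{equation}\label{nonzero}
\text{$\theta$ kills no non-zero non-negative combination of Schur functions.}
\end{equation}

We need the Pieri rules \cite[I.(5.16), I.(5.17), III.(8.15)]{M}, written in terms of beads. Let
$\be$ be a partition, let $r\gs h(\be)+k$, and let $B=\{\be_s+r-s\mid 1\ls s\ls r\}$. Below, $U$
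and $W$ run over $k$-element subsets of $\N_0$.
\begin{itemize}
\item[(P1)] $e_ks_\be=\sum_Ws_\ga$, over those $W$ with $W\subseteq B$ and
$(W+1)\cap B\subseteq W$. The set corresponding to $\ga$ is $(B\setminus W)\cup(W+1)$.
\item[(P2)] $h_ks_\be=\sum_Us_\ga$, over those $U$ with $U\subseteq B\cup(U+1)$ and
$(U+1)\cap B=\vn$. The set corresponding to $\ga$ is $(B\cup(U+1))\setminus U$.
\end{itemize}
If $\be$ is strict, and $B$ is instead the set of its parts together with $0$, then:
\begin{itemize}
\item[(P3)] $q_kP_\be=\sum_U2^{|U\setminus(U+1)|}P_\ga$, over those $U$ with
$U\subseteq B\cup(U+1)$ and $(U+1)\cap B\subseteq U$. Here $\ga$ arises from $\be$ by inserting
the parts in $U+1$ and deleting the parts in $U$.
\end{itemize}
In (P3) the set $U+1$ lists the columns of the horizontal strip $\ga\setminus\be$.

\section{Rouquier bar-cores}\label{Srouq}

\subsection{Bar-quotients}

Let $\rho$ be a $p$-bar-core with $r_i$ beads on runner $i$, for $1\ls i\ls\ell$. It is
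\emph{$d$-Rouquier} \cite{KL1} if $r_1\gs d$ and $r_i\gs r_{i-1}+d-1$ for $2\ls i\ls\ell$. We fix
$d\gs1$ and such a core $\rho$ for the rest of the paper. Its beads on runner $i$ have levels
$0,\dots,r_i-1$, and it has no beads on runners $\ell+1,\dots,p-1$.

For $0\ls c\ls d$, let $\pstp c$ be the set of $p$-strict partitions with core $\rho$ and weight
$c$. Its strict members form the set $\stp c$, and its restricted members the set $\rstp c$.

As long as fewer than $d$ bars have been added to $\rho$, the positions $1,\dots,\ell$ remain
occupied, so the next bar cannot be a pair of parts with sum $p$. Thus each $\la\in\pstp c$ comes
from $\rho$ by raising the level of a bead $c$ times. In particular, \emph{runners
$\ell+1,\dots,p-1$ of $\la$ are empty}. Let $B_i(\la)$ be the set of occupied levels on runner $i$;
note that $0\in B_0(\la)$. The \emph{$p$-bar-quotient} $(\la^{(0)},\dots,\la^{(\ell)})$ is defined
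as follows. The parts of $\la^{(0)}$ are the levels of the beads on runner $0$, and for $i\gs1$
\[
B_i(\la)=\{\la^{(i)}_s+r_i-s\mid1\ls s\ls r_i\}.
\]
Taking quotients is a bijection $\pstp c\to\Par^I(c)$. Moreover $\la$ is strict exactly when
$\la^{(0)}$ is, and $h(\la)=h(\rho)+h(\la^{(0)})$.

\begin{lemma}\label{sep}
Let $\la\in\pstp c$ and $0\ls i<i'\ls\ell$. If $x\in B_i(\la)$ and
$y\in\N_0\setminus B_{i'}(\la)$, then $y-x\gs d-c$. In particular,
$B_0(\la)\subseteq\dots\subseteq B_\ell(\la)$ when $c<d$.
\end{lemma}

\begin{proof}
Put $r_0=1$. Then $x\ls\la^{(i)}_1+r_i-1$ and $y\gs r_{i'}-h(\la^{(i')})$. Now use
$r_{i'}\gs r_i+d-1$ and $\la^{(i)}_1+h(\la^{(i')})\ls c$.
\end{proof}

\begin{lemma}\label{restr}
A partition $\la\in\pstp c$ is restricted if and only if $\la^{(\ell)}=\vn$.
\end{lemma}

\begin{proof}
Let $y$ be the first empty position on runner $\ell$. By Lemma~\ref{sep}, all beads on other
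runners lie before $y$. If $\la^{(\ell)}\neq\vn$, there is a part greater than $y$, and the least
such part exceeds the next part by more than $p$. If $\la^{(\ell)}=\vn$, then all parts are less
than $y$ and include $\ell,\ell+p,\dots,y-p$. So consecutive parts differ by at most $p$, with
equality only on runner $\ell$.
\end{proof}

Thus $\mu\mapsto\bmu=(\mu^{(0)},\dots,\mu^{(\ell-1)})$ is a bijection $\rstp c\to\Par^J(c)$.

\subsection{Paths and degrees}

\begin{lemma}\label{onebar}
Let $1\ls c\ls d$, $\ka\in\stp{c-1}$ and $\la\in\stp c$. If the quotient of $\la$ arises from that
of $\ka$ by adding a node to component $i$, then $g^{\la/\ka}=\binom{p-1}{\ell-i}$. If it does not
arise by adding a node, then $g^{\la/\ka}=0$.
\end{lemma}

\begin{proof}
A path from $\ka$ to $\la$ has one move of residue $\ell$ and two of every other residue. The bead
that enters runner $\ell+1$ has to continue to runner $0$, so exactly one move leaves each runner.
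For $i\in I$ let $m_i$ be the level of the move leaving runner $i$, and put $m_{-1}=m_\ell+1$. Then
runner $i$ gains a bead at level $m_{i-1}$ and loses one at level $m_i$.

Say that $i$ is \emph{active} if $m_{i-1}\neq m_i$; in this case $m_i\in B_i(\ka)$ and
$m_{i-1}\notin B_i(\ka)$. Some index is active. If $i<i'$ were successive active indices, then
$m_i=m_{i'-1}$ would lie in $B_i(\ka)\setminus B_{i'}(\ka)$, against Lemma~\ref{sep}. So just one
$i$ is active, and $m_{i-1}=m_i+1$. This means that a node is added to $\ka^{(i)}$.

Conversely, suppose $\la$ arises by taking a bead from $mp+i$ to $(m+1)p+i$. By Lemma~\ref{sep},
the positions $mp+i,\dots,mp+\ell$ are occupied in $\ka$ and the positions
$mp+\ell+1,\dots,(m+1)p+i$ are empty. In any path the bead at $mp+\ell$ moves first. Its remaining
$p-1-(\ell-i)$ moves can be interleaved in any way with the $\ell-i$ moves from
$mp+\ell-1,\dots,mp+i$, which occur in that order.
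\end{proof}

The next lemma is the only source of the hypothesis $d<p$.

\begin{lemma}\label{degree}
Let $\la\in\stp c$ with $\la^{(0)}=\vn$ and $c<p$. Then the exponent of $p$ in $|\la|!/g^\la$ is
$c$.
\end{lemma}

\begin{proof}
By \eqref{schur}, $|\la|!/g^\la$ is the product of the sums $\la_r+\la_s$ for $r<s\ls h(\la)$ and
the differences $x-y$, where $x$ is a positive part and $0\ls y<x$ is not a positive part. All
positive parts lie on runners $1,\dots,\ell$, so $p$ divides none of the sums. The differences
divisible by $p$ are $p$ times the hook lengths of $\la^{(1)},\dots,\la^{(\ell)}$. There are $c$
such hook lengths, each at most $c<p$.
\end{proof}

\section{Representations of double covers of symmetric groups}\label{Srep}

\subsection{Spin supermodules}\label{SSsuper}

Let $(\K,\cO,\F)$ be a $p$-modular system, with $\cO$ complete, $\F$ algebraically closed and $\K$
a splitting field for all groups considered. Let $\halt_n\ls\hsym_n$ be the preimage of the
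alternating group. The group algebras of $\hsym_n$ are superalgebras whose even parts are spanned
by $\halt_n$. A \emph{spin} module is one on which the central involution acts as $-1$.

We recall from \cite[\S12.2]{K1} how supermodules and modules are related. An irreducible spin
supermodule $V$ of \emph{type $\Mt$} is irreducible as a module. One of \emph{type $\Qt$} is the
sum of two non-isomorphic irreducible modules which differ by the sign character. Every irreducible
spin module comes from exactly one $V$, up to isomorphism and parity shift. Likewise, for $n\gs2$,
the irreducible spin modules for $\halt_n$ are the graded pieces $V_{\bar0}$ and $V_{\bar1}$. Each
comes from exactly one $V$, and $V_{\bar0}\cong V_{\bar1}$ precisely when $V$ has type $\Qt$.

Over $\K$ the irreducible spin supermodules are the $\SpK\la$, for $\la$ a strict partition of
$n$, and $\SpK\la$ has type $\Mt$ exactly when $a(\la)=0$. Let $\eps_\la\in\K\hsym_n$ be the
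central idempotent which projects onto the constituents of $\SpK\la$. It lies in $\K\halt_n$,
because the character of a supermodule vanishes on odd elements. Note that
$a(\la)\equiv|\la|-h(\la)\pmod2$, and put $w(\la)=\lceil\frac12(|\la|-h(\la))\rceil$. The branching
rule \cite[Chapter~10]{HH} for restriction to $\hsym_{n-1}$ can be written as
\begin{equation}\label{branch}
2^{-w(\la)}[\Res\SpK\la]=\sum_\ka2^{-w(\ka)}[\SpK\ka],
\end{equation}
summed over the strict $\ka$ obtained by removing a node from $\la$. Iterating it gives
\begin{equation}\label{dims}
\dim\SpK\la=2^{w(\la)}g^\la,\qquad\dim\eps_\ka\SpK\la=2^{w(\la)}g^{\la/\ka}g^\ka
\end{equation}
for any strict $\ka$ with $|\ka|\ls|\la|$.

Over $\F$ the irreducible spin supermodules are the $\Dm\mu$, for $\mu$ a restricted $p$-strict
partition of $n$. The type of $\Dm\mu$ is $\Mt$ exactly when $\mu$ has an even number of nodes of
non-zero residue; see \cite{BK1,BK2} and \cite[Chapter~22]{K1}. By the block classification
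(\cite{H}, \cite[Chapter~22]{K1}), the sum of the $\eps_\la$ over all $\la$ of size $n$ with a
given core lies in $\cO\hsym_n$. It acts on $\Dm\mu$ as $1$ if $\mu$ has that core, and as $0$
otherwise.

Two facts about the labelling will be needed, in \S\ref{SSlabels} only.
\begin{itemize}
\item[(L1)] If $\mu$ is strict and restricted, then $[\Sp\mu:\Dm\mu]\neq0$. This is a special case
of \cite[Theorem~1.2]{BK3}.
\item[(L2)] Let $\mu$ and $\nu$ be restricted $p$-strict partitions, with $\nu$ obtained from
$\mu$ by removing a node of residue $i$ from row $r$. Suppose that no $p$-strict partition arises
from $\mu$ by adding a node of residue $i$ below row $r$. Then $[\Res\Dm\mu:\Dm\nu]\neq0$. Indeed
the removed node is normal, so \cite[Theorem~A(ii)]{KS} applies.
\end{itemize}

\subsection{Induction operators}

Consider the $\Q$-vector space with a basis vector $\ket\la$ for each strict partition $\la$. For
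$i\in I$ let $f_i\ket\ka$ be the sum of the $\ket\la$ obtained from $\ka$ by a move of residue $i$,
and let $f=\sum_if_i$. For each restricted $p$-strict $\mu$ put
\[
\psi^\mu=\sum_\la2^{-w(\la)}[\Sp\la:\Dm\mu]\,\ket\la .
\]
This is a rescaled form of the character of the projective cover of $\Dm\mu$. Only partitions with
the same content as $\mu$ occur in it.

\begin{lemma}\label{induce}
We have $f_i\psi^\nu=\sum_\mu[\Res\Dm\mu:\Dm\nu]\,\psi^\mu$, summed over those $\mu$ whose content
is that of $\nu$ with one more $i$.
\end{lemma}

\begin{proof}
By \eqref{branch}, the coefficient of $\ket\la$ in $f\psi^\nu$ is
$2^{-w(\la)}[\Res\Sp\la:\Dm\nu]$. This is also its coefficient in
$\sum_\mu[\Res\Dm\mu:\Dm\nu]\psi^\mu$, summed over all $\mu$ of size $|\nu|+1$. Now sort the terms
by content.
\end{proof}

\section{Projective characters}\label{Sproj}

Nothing in this section requires $d<p$.

\subsection{Characters as symmetric functions}

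Let $\cA=\Gamma\otimes\Lambda^{\otimes\ell}$, with tensor factors numbered by $I$. It is graded by
\emph{multidegrees} in $\N_0^I$, and $\cA_c$ denotes its part of total degree $c$. For $c\ls d$ and
$\la\in\stp c$ we identify
\[
\ket\la=P_{\la^{(0)}}\otimes s_{\la^{(1)}}\otimes\dots\otimes s_{\la^{(\ell)}},
\qquad\text{and put}\qquad\ket\la^*=2^{h(\la^{(0)})}\ket\la .
\]
Each of these families is a basis of $\cA_c$. An element of $\cA_c$ is \emph{integral} if it lies
in the $\Z$-span of the $\ket\la^*$.

Put $n=|\rho|+cp$, let $\eta\in\{0,1\}$ be the parity of $n-h(\rho)$, and let
$v(\la)=\lfloor\frac12(h(\la^{(0)})+a(\la))\rfloor$. Since
$h(\la^{(0)})+a(\la)\equiv\eta\pmod2$, we have
$w(\la)=v(\la)-h(\la^{(0)})+\frac12(n-h(\rho)+\eta)$. So for $\mu\in\rstp c$ the element
\begin{equation}\label{phi}
\phi^\mu=\sum_{\la\in\stp c}2^{-v(\la)}[\Sp\la:\Dm\mu]\,\ket\la^*
\end{equation}
is a positive multiple of $\psi^\mu$. We call a non-negative rational combination of the
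$\phi^\mu$ \emph{projective}, and the $\phi^\mu$ with non-zero coefficient its \emph{summands}.

\begin{lemma}\label{integral}
If $\sum_\mu x_\mu\phi^\mu$ is integral, with $x_\mu\in\Q$, then every $x_\mu$ is an integer. In
particular the $\phi^\mu$ are linearly independent.
\end{lemma}

\begin{proof}
Each row of $\rho$ has an odd number of nodes of residue $0$, and each added bar has two. So the
$\Dm\mu$ with $\mu\in\rstp c$ all have type $\Mt$ if $\eta=0$, and all have type $\Qt$ if $\eta=1$.
In the first case put $G=\hsym_n$ and $D_\mu=\Dm\mu$. In the second put $G=\halt_n$ and
$D_\mu=\Dm\mu_{\bar0}$. The $D_\mu$ are distinct irreducible $\F G$-modules.

Let $V$ be an irreducible $\K G$-module whose reduction involves some $D_\mu$. Then $V$ is a
constituent of $\SpK\la$ for some $\la\in\stp c$. By \S\ref{SSsuper}, for every $\mu$ the
multiplicity $[V:D_\mu]$ is $2^{-a(\la)}[\Sp\la:\Dm\mu]$ if $\eta=0$, and $[\Sp\la:\Dm\mu]$ if
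$\eta=1$. When $\eta=0$ we have $v(\la)\gs a(\la)$. So in both cases the hypothesis gives
$\sum_\mu x_\mu[V:D_\mu]\in\Z$. The reductions of the irreducible $\K G$-modules span the
Grothendieck group of $\F G$ over $\Z$ \cite[Theorem~33]{Se}, and hence $x_\mu\in\Z$. Linear
independence follows by applying this to all rational multiples of a relation.
\end{proof}

For $u\in\Lambda$ and $i\gs1$, let $u(X_i)\in\cA$ be $u$ placed in factor $i$. Let $u(X_0)$ be
$\theta(u)$ placed in factor $0$. For $j\in J$ define a ring homomorphism $u\mapsto u(Y_j)$ from
$\Lambda$ to $\cA$ by
\[
h_k(Y_j)=\sum_{r+s=k}h_r(X_j)\,e_s(X_{j+1}).
\]
This is the coproduct, followed by the involution $s_\tau\mapsto s_{\tau'}$ on the second factor,
so that $s_\nu(Y_j)=\sum_{\si,\tau}\lr\nu{\si,\tau'}s_\si(X_j)s_\tau(X_{j+1})$. For
$\bnu\in\Par^J(c)$ put
\[
s_\bnu=\prod_{j\in J}s_{\nu^{(j)}}(Y_j),\qquad
h_\bnu=\prod_{j\in J}\prod_{r}h_{\nu^{(j)}_r}(Y_j).
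\]
By \eqref{theta}, each $s_\bnu$ is integral, and the coefficient of $\ket\la^*$ in $s_\bmu$ is
exactly the sum appearing in the Main Theorem. Comparing with \eqref{phi}, we see that
\begin{equation}\label{goal}
\text{the Main Theorem asserts that $\phi^\mu=s_\bmu$ for all $\mu\in\rstp d$, when $d<p$.}
\end{equation}

\subsection{Gelfand--Graev induction}

For $j\in J$ and $k\gs1$ let
\[
F(j,k)=f_j^k\cdots f_1^k\,f_0^{2k}\,f_1^k\cdots f_j^k\,f_{j+1}^{2k}\cdots f_{\ell-1}^{2k}\,f_\ell^k .
\]

\begin{propn}\label{gg}
If $c+k\ls d$, then $F(j,k)$ acts on $\cA_c$ as multiplication by $Nh_k(Y_j)$, where
$N=2^{-k}(2k)!^{\ell-j}k!^{2j+1}$.
\end{propn}

\begin{proof}
Take $\la\in\stp c$ and write $B_i=B_i(\la)$, so that $B_0\subseteq\dots\subseteq B_\ell$. The
coefficient of $\ket\al$ in $F(j,k)\ket\la$ counts the paths from $\la$ to $\al$ with residue word
\[
\ell^k(\ell-1)^{2k}\cdots(j+1)^{2k}\,j^k\cdots1^k\,0^{2k}\,1^k\cdots j^k .
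\]
If there is such a path, then $\al\in\stp{c+k}$ by content, so runners $\ell+1,\dots,p-1$ of $\al$
are empty.

\emph{Step 1: the paths.} The first $k$ moves take $k$ beads from runner $\ell$ to runner
$\ell+1$. Call these beads \emph{travellers}, and let $A$ be the set of their levels. Each
traveller must continue to runner $0$, by moves of residues $\ell-1,\dots,1,0$ in that order, and
the levels of arrival form the set $A+1$. All the $0$s in the word are adjacent, so these moves use
up the segment $j^k\cdots1^k$ and half of each block of length $2k$. There remain $k$ moves from
runner $i$ to runner $i+1$ for each $i\in J$, made in the order $i=\ell-1,\dots,j+1,0,1,\dots,j$.

For $i>j$, the inclusion $B_i\subseteq B_{i+1}$ means that a bead on runner $i$ can only enter one
of the $k$ positions just vacated. By downward induction, these moves occur at the levels in $A$.
For $i<j$, runner $i+1$ is still as it was in $\la$, so it blocks all the original beads of runner
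$i$. These moves are therefore made by the travellers, at the levels in $A+1$. Finally let $C$ be
the set of levels of the moves from runner $j$ to runner $j+1$. The net effect is that runner $j+1$
loses $A$ and gains $C$, runner $j$ gains $A+1$ and loses $C$, and no other runner changes. For
$k$-element sets $A,C\subseteq\N_0$, all these moves can be carried out if and only if
\begin{itemize}
\item[(a)] $A\subseteq B_{j+1}$ and $C\cap B_{j+1}\subseteq A$;
\item[(b)] $C\subseteq B_j\cup(A+1)$, and $(A+1)\cap B_j$ is empty if $j>0$, or is contained in
$C$ if $j=0$.
\end{itemize}

Within a block of equal residues the moves can be made in any order, with one exception: a move
into a position on runner $0$ and a move out of that position have a forced order. There are $k$
such pairs if $j>0$, and $|C\cap(A+1)|$ if $j=0$. So the number of paths with given $(A,C)$ is $N$
if $j>0$, and $2^{|C\setminus(A+1)|}N$ if $j=0$.

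\emph{Step 2: comparison with the Pieri rules.} The terms of $h_k(Y_j)\ket\la$ are indexed by pairs
$(U,W)$ with $|U|+|W|=k$, where $W$ satisfies (P1) for $B_{j+1}$, and $U$ satisfies (P2) for $B_j$
if $j>0$, or (P3) for $B_0$ if $j=0$. Let $x=\max B_j$ and $y=\min(\N_0\setminus B_{j+1})$. By
Lemma~\ref{sep}, $y-x\gs k$.

Call any pair $(U,W)$ with $|U|+|W|=k$ \emph{separated} if there is an integer $t\in[x,y]$ such
that $U\subseteq[0,t)$ and $W\subseteq[t,\infty)$. For such a pair put
\begin{equation}\label{AC}
A=U\sqcup W,\qquad C=U\sqcup(W+1).
\end{equation}
Since $U\subseteq B_{j+1}$ and $(W+1)\cap B_j=\vn$, condition (a) reduces to the Pieri condition on
$W$, and (b) reduces to the Pieri condition on $U$. The two descriptions change the runners in the
same way, and $C\setminus(A+1)=U\setminus(U+1)$. On either side the resulting partition $\al$
determines the pair of sets. So it remains to show that both sides involve only separated pairs.

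Suppose $(U,W)$ satisfies the Pieri conditions. Every maximal run of consecutive integers in $U$
starts in $B_j$, and every maximal run in $W$ ends just before an integer outside $B_{j+1}$. Hence
$U\subseteq[0,x+|U|)$ and $W\subseteq[y-|W|,\infty)$, and we can take $t=x+|U|$.

Suppose $(A,C)$ satisfies (a) and (b). The interval $[x,y]$ contains more than $k$ integers, so it
contains an integer $t\notin C$. Define $U$ and $W$ by $U=C\cap[0,t)$ and $W+1=C\cap(t,\infty)$.
Then $U\subseteq B_{j+1}$, so $U\subseteq A$ by (a). Also $W+1$ is disjoint from $B_j$, so
$W\subseteq A$ by (b). As $U$ and $W$ are disjoint and $|U|+|W|=k$, we get \eqref{AC}.
\end{proof}

\begin{eg}
Let $p=3$, $d=2$ and $\rho=(4,1)$. Then $F(0,2)\ket\rho=f_0^4f_1^2\ket\rho$ equals
$24\ket{(6,4,1)}+24\ket{(7,3,1)}+12\ket{(7,4)}$. This is
$12(q_2\otimes1+q_1\otimes e_1+1\otimes e_2)=12h_2(Y_0)$.
\end{eg}

Combining Proposition~\ref{gg} with Lemma~\ref{induce} gives the following.

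\begin{cory}\label{hproj}
If $\psi\in\cA_c$ is projective and $c+k\ls d$, then $h_k(Y_j)\psi$ is projective.
\end{cory}

\subsection{Triangularity}

For $\bnu\in\Par^J(c)$ put $\deg\bnu=(|\nu^{(0)}|,\dots,|\nu^{(\ell-1)}|)$, and let
$\bnu^\circ\in\stp c$ be the partition with quotient $(\vn,{\nu^{(0)}}',\dots,{\nu^{(\ell-1)}}')$.
We compare degrees, multidegrees and partitions lexicographically. We order $\Par^J(c)$ totally by
comparing first $\deg\bnu$, and then $\nu^{(0)},\dots,\nu^{(\ell-1)}$ in turn. Then $h_\bnu-s_\bnu$
is a combination of elements $s_\bka$ with $\bka>\bnu$ and $\deg\bka=\deg\bnu$.

Let $m=\deg\bnu$. The factor $s_{\nu^{(j)}}(Y_j)$ shares its degree $m_j$ between components $j$
and $j+1$. So all multidegrees occurring in $s_\bnu$ lie between $(0,m)$ and $(m,0)$, and
\begin{equation}\label{ends}
\text{the parts of $s_\bnu$ of multidegrees $(0,m)$ and $(m,0)$ are }\ \ket{\bnu^\circ}\
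\text{ and }\ \prod_{j\in J}s_{\nu^{(j)}}(X_j).
\end{equation}
This has two consequences for an element $\psi=\sum x_\bnu s_\bnu$.
\begin{itemize}
\item[(T1)] If $x_\bnu=0$ whenever $\deg\bnu<\deg\bka$, then $x_\bka$ is the coefficient of
$\ket{\bka^\circ}$ in $\psi$.
\item[(T2)] If $\psi\neq0$, all $x_\bnu\gs0$, and only indices of degree $m$ occur, then the part
of $\psi$ of multidegree $(m,0)$ is non-zero. Here we use \eqref{nonzero}.
\end{itemize}
By (T1) the $s_\bnu$ are linearly independent. Let $\cR_c$ be their span. The \emph{leading index}
of a non-zero $\psi\in\cR_c$ is the least $\bnu$ with $x_\bnu\neq0$, and this $x_\bnu$ is its
\emph{leading coefficient}.

\begin{propn}\label{tri}
Let $0\ls c\ls d$. The $\phi^\mu$ with $\mu\in\rstp c$ form a basis of $\cR_c$. They can be renamed
$\phi_\bnu$, for $\bnu\in\Par^J(c)$, so that:
\begin{itemize}
\item[(i)] $\phi_\bnu-s_\bnu$ is a non-negative integer combination of elements $s_\bka$ with
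$\bka>\bnu$ and $\deg\bka=\deg\bnu$;
\item[(ii)] $\phi_\bnu$ is a summand of every projective element with leading index $\bnu$.
\end{itemize}
\end{propn}

\begin{proof}
The element $1=\ket\rho$ is a positive multiple of $\phi^\rho$. So every $h_\bnu$ is projective, by
Corollary~\ref{hproj}. The $h_\bnu$ form a basis of $\cR_c$, and by Lemma~\ref{restr} they are as
numerous as the $\phi^\mu$. Hence the $\phi^\mu$ form a basis of $\cR_c$ too.

Since $v(\bka^\circ)=0$, the coefficient of $\ket{\bka^\circ}$ in $\phi^\mu$ is a decomposition
number. So by (T1) the leading coefficient of $\phi^\mu$ is a positive integer. Leading terms
therefore cannot cancel, and the leading index of a projective element is the least leading index
of its summands. Applying this to $h_\bnu$, we find that each $\bnu$ is the leading index of some
$\phi^\mu$, and by counting of exactly one. We call this one $\phi_\bnu$, and (ii) follows.

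When $s_\bnu$ is written in terms of the $\phi_\bka$, the coefficient of $\phi_\bnu$ is the
reciprocal of the leading coefficient of $\phi_\bnu$. It is an integer by Lemma~\ref{integral}, so
that leading coefficient is $1$.

We prove (i) by downward induction on $\bnu$. Put $m=\deg\bnu$, and let $\phi_\bka\neq\phi_\bnu$ be
a summand of $h_\bnu$. Then $\bka>\bnu$, so $m'=\deg\bka\gs m$. By induction and (T2), the
multidegree $(m',0)$ occurs in $\phi_\bka$. All the $\phi^\mu$ have non-negative coefficients in
the basis $\ket\la$, so this multidegree occurs in $h_\bnu$. Hence $m'=m$. Thus $h_\bnu$ and all
its other summands involve only indices of degree $m$, and so does $\phi_\bnu$. By (T1), the
coefficient of each $s_\bka$ in $\phi_\bnu$ is now a decomposition number.
\end{proof}

\section{Relative traces and proof of the main theorem}\label{Strace}

From now on $d<p$.

\subsection{Relative traces}\label{SStrace}

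In this subsection we fix $j\in J$ and $2\ls c\ls d$. We regard a partition $\nu$ as the
$J$-tuple with $\nu$ in component $j$ and $\vn$ elsewhere, which defines $\phi_\nu$ and
$\nu^\circ$. By Proposition~\ref{tri}(i), $\phi_\nu$ is a combination of the $s_\ga(Y_j)$. By
(T1), the coefficient of $s_\ga(Y_j)$ in it equals the coefficient of $\ket{\ga^\circ}$.

Put $n=|\rho|+cp$ and $G=\hsym_n$, and let $H\ls G$ be the preimage of $\sym_{n-p}\times\sym_p$.
Lifts of two disjoint permutations commute if one of them is even. So for $\ka\in\stp{c-1}$ the
idempotent $\eps_\ka\in\K\halt_{n-p}$ commutes with $H$, and its relative trace
\[
\Tr(\eps_\ka)=\sum_{x\in G/H}x\eps_\ka x^{-1}
\]
is central in $\K G$. The same holds for $b=\sum_{\ka\in\stp{c-1}}\eps_\ka$, which lies in
$\cO\hsym_{n-p}$.

\begin{lemma}\label{unit}
Let $\al$ and $\ga$ be partitions of $c-1$ and $c$. Then $\Tr(\eps_{\al^\circ})$ acts on
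$\SpK{\ga^\circ}$ as a scalar. This scalar is a unit of $\cO$ if $\al\subset\ga$, and is $0$
otherwise.
\end{lemma}

\begin{proof}
Write $\ka=\al^\circ$ and $\la=\ga^\circ$. The element $\Tr(\eps_\ka)$ is central and even, so it
acts on the irreducible supermodule $\SpK\la$ as a scalar. Taking traces and using \eqref{dims},
we find that the scalar is
\[
\binom np\frac{g^{\la/\ka}g^\ka}{g^\la}
=\frac{n!/g^\la}{(n-p)!/g^\ka}\cdot\frac{g^{\la/\ka}}{p!}.
\]
By Lemma~\ref{onebar}, $g^{\la/\ka}$ is $0$ unless $\al\subset\ga$, and in that case it is
$\binom{p-1}{\ell-j-1}$, which is prime to $p$. By Lemma~\ref{degree}, the exponent of $p$ in the
scalar is then $c-(c-1)-1=0$.
\end{proof}

Say that an indecomposable projective lattice over $\cO\hsym_n$ or $\cO\hsym_{n-p}$ \emph{belongs
to} $\phi^\mu$ if its head is a constituent of the module $\Dm\mu$. If $L$ belongs to $\phi^\mu$,
then Brauer reciprocity says that $\eps_\la L\neq0$ exactly when $\ket\la$ occurs in $\phi^\mu$.
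The next proposition is the heart of the proof.

\begin{propn}\label{key}
Suppose $c\gs3$ and $\phi_\bbe=s_\bbe$ for all $\bbe\in\Par^J(c-1)$. Then $\phi_\nu=s_\nu(Y_j)$
for every partition $\nu$ of $c$.
\end{propn}

\begin{proof}
Let $L$ be an indecomposable projective $\cO G$-lattice belonging to $\phi_\nu$, and put
\[
\eps=\sum_{|\ga|=c}\eps_{\ga^\circ},\qquad\eps'=\sum_{|\be|=c-1}\eps_{\be^\circ},\qquad
M=\eps L\subseteq\K\otimes_\cO L .
\]
Lemma~\ref{onebar} gives $\eps\eps'=\eps b$. The lattice $M$ is a non-zero quotient of $L$, so it
has a simple head and is indecomposable. We have $\eps_{\ga^\circ}M\neq0$ exactly when
$s_\ga(Y_j)$ occurs in $\phi_\nu$, and we must show that this happens for only one $\ga$.

First consider the projective $\cO\hsym_{n-p}$-lattice $bL$. Every partition occurring in
$\phi_\nu$ has a quotient which is empty outside components $j$ and $j+1$. By Lemma~\ref{onebar}
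the same is true of every $\ka$ with $\eps_\ka bL\neq0$. By hypothesis, each indecomposable summand
of $bL$ belongs to some $s_\bbe$. If $\be^{(i)}\neq\vn$, then by \eqref{ends} and (T2) the element
$s_\bbe$ involves a quotient with non-empty component $i$, and one with non-empty component $i+1$.
This forces $i=j$. So each indecomposable summand of $bL$ belongs to $s_\be(Y_j)$ for some
partition $\be$ of $c-1$. Such a summand is killed by $\eps_{\al^\circ}$ for every partition
$\al\neq\be$ of $c-1$.

Now fix a partition $\al$ of $c-1$. Decompose $bL$ into indecomposable summands, and let $L'$ be
the sum of those belonging to $s_\al(Y_j)$. Then $\eps_{\al^\circ}$ kills the other summands, and
agrees with $\eps'$ on $L'$. Therefore
\[
\eps_{\al^\circ}M=\eps\,\eps_{\al^\circ}bL=\eps\eps'L'=\eps bL'=\eps L'\subseteq M .
\]
It follows that the central element $T=\Tr(\eps_{\al^\circ})$ preserves $M$. By Lemma~\ref{unit},
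$T$ is diagonalizable on $\K\otimes_\cO M$, and its non-zero eigenvalues $u_1,\dots,u_r$ are units
of $\cO$. So the projection $\prod_s(1-u_s^{-1}T)$ onto the kernel of $T$ is an idempotent
endomorphism of $M$. As $M$ is indecomposable, this projection is $0$ or $1$. By Lemma~\ref{unit}
again, either all or none of the $\ga$ with $\eps_{\ga^\circ}M\neq0$ contain $\al$. This holds for
every $\al$, so by Lemma~\ref{recon} there is only one such $\ga$.
\end{proof}

Lemma~\ref{recon} fails for $c=2$, so this case needs a separate use of the trace.

\begin{propn}\label{two}
If $c=2$, then $\phi_\nu=s_\nu(Y_j)$ for both partitions $\nu$ of $2$.
\end{propn}

\begin{proof}
Proposition~\ref{tri}(i) gives $\phi_{(2)}=s_{(2)}(Y_j)$ and
$\phi_{(1^2)}=s_{(1^2)}(Y_j)+t\,s_{(2)}(Y_j)$ with $t\in\N_0$. Thus
\[
h_1(Y_j)^2=\phi_{(1^2)}+(1-t)\phi_{(2)} .
\]
This element is projective, so $t\ls1$. It is enough to show that $\phi_{(2)}$ is one of its
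summands.

Write $\phi_{(2)}=\phi^\mu$ and $\la=(2)^\circ$, so that $\Dm\mu$ is a composition factor of
$\Sp\la$. By Lemmas~\ref{onebar} and~\ref{unit}, the element $\Tr(b)\in\cO G$ acts on $\SpK\la$ as
a unit of $\cO$. Hence it does not kill $\Dm\mu$, and so $b\Dm\mu\neq0$. Iterating
Lemma~\ref{induce}, we find $\ka\in\rstp1$ such that $\phi_{(2)}$ is a summand of the component of
$f^p\phi^\ka$ in $\cA_2$.

By Lemma~\ref{onebar} and the Pieri rules, this component is $\xi\phi^\ka$, where $\xi$ is the
component of $f^p\ket\rho$ in $\cA_1$. Both $\xi$ and $\phi^\ka$ are projective, so they lie in
$\cR_1$, which is spanned by the $h_1(Y_i)$. Thus $\phi_{(2)}$ is a summand of some product
$h_1(Y_i)h_1(Y_{i'})$. Comparing degrees in Proposition~\ref{tri}(i) gives $i=i'=j$.
\end{proof}

\subsection{The indecomposable projective characters}

\begin{thm}\label{pims}
If $c\ls d<p$, then $\phi_\bnu=s_\bnu$ for all $\bnu\in\Par^J(c)$.
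\end{thm}

\begin{proof}
We use induction on $c$. For $c\ls1$ the claim follows from Proposition~\ref{tri}(i). If $c\gs2$
and $\bnu$ has just one non-empty component, apply Proposition~\ref{key} or~\ref{two}.

Suppose $\bnu$ has at least two non-empty components, and let $\nu^{(j)}$ be any one of them. By
induction and Corollary~\ref{hproj}, the element
\[
\prod_rh_{\nu^{(j)}_r}(Y_j)\,\prod_{i\neq j}s_{\nu^{(i)}}(Y_i)
\]
is projective. Its leading index is $\bnu$, so $\phi_\bnu$ is a summand. By
Proposition~\ref{tri}(i), every $s_\bka$ occurring in $\phi_\bnu$ also occurs in this element, and
so $\ka^{(i)}=\nu^{(i)}$ for all $i\neq j$. Using two different values of $j$ gives $\bka=\bnu$.
\end{proof}

\subsection{Proof of the main theorem}\label{SSlabels}

It remains to match the labels. For this we use the sequence of normal nodes found in
\cite[\S6.4]{FKM}.

\begin{lemma}\label{normal}
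Let $\mu\in\rstp c$ with $\mu^{(0)}\neq\vn$, and let $k$ be the last positive part of $\mu^{(0)}$.
Let $\nu\in\rstp{c-k}$ be obtained by deleting a part $kp$ from $\mu$. Then $\phi^\mu$ is a summand
of $h_k(Y_0)\phi^\nu$.
\end{lemma}

\begin{proof}
The set $\mu\setminus\nu$ consists of the bottom nodes of columns $1,\dots,kp$. We remove them in
stages $i=0,\dots,\ell$, where stage $i$ removes the nodes of residue $i$ from right to left. It
suffices to check that (L2) applies at every step. For then Lemma~\ref{induce} makes $\phi^\mu$ a
summand of $F(0,k)\phi^\nu$, and Proposition~\ref{gg} finishes the proof.

Removing the node in column $x$ takes a bead from $x$ back to $x-1$. By Lemma~\ref{sep}, the
positions strictly between $0$ and $kp$ which are occupied in $\mu$ are exactly those on runners
$1,\dots,\ell$. Stage $0$ takes a bead from $kp$ to $kp-1$, then from $mp+1$ through $mp$ to $mp-1$
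for $m=k-1,\dots,1$, and finally from $1$ to $0$. Inductively, at the start of stage $i\gs1$ the
occupied positions in this range are those on runner $p-i$ and on runners
$\{1,\dots,\ell\}\setminus\{i\}$. Stage $i$ then takes the beads in this range on runners $i+1$ and
$p-i$ one step back; these two runners coincide if $i=\ell$. So all the partitions obtained are
$p$-strict.

When a bead leaves position $x$ in stage $i$, the smaller positive parts are as they were at the
start of that stage. None of them is on runner $i$ or $p-1-i$. If $i=0$, then $1$ is still a part,
so a new row cannot be started either. Hence no node of residue $i$ can be added in a lower row.

Finally we check that each step preserves restrictedness. Only the difference between the new part
$x-1$ and the part above it needs attention. If the bead is the one that started at $kp$, then the
part above is the same as in $\nu$, and $x-1$ is at least the corresponding part of $\nu$; so the
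condition holds because $\nu$ is restricted. For any other bead with $x>(k-1)p$, the part above is
less than $kp$, so the difference is less than $p$. If $x\ls(k-1)p$, then column $x+p$ was treated
earlier in the same stage. This left a part $x+p-1$ not divisible by $p$ or, when
$x\equiv1\pmod p$, a part $x+p-2$. So the condition holds in this case too.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \eqref{goal}, it is enough to show that $\phi^\mu=s_\bmu$ for all $c\ls d$ and
$\mu\in\rstp c$. We use induction on $c$. By Theorem~\ref{pims} there is a permutation $\pi$ of
$\Par^J(c)$ such that $\phi^\mu=s_{\pi(\bmu)}$. We show that $\pi(\bmu)\gs\bmu$ for every $\mu$,
which forces $\pi$ to be the identity.

Suppose $\mu^{(0)}\neq\vn$, and take $k$ and $\nu$ as in Lemma~\ref{normal}. By that lemma and
induction, $s_{\pi(\bmu)}$ occurs in $h_k(Y_0)s_\bnu$. By the Pieri rule the leading index of this
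product is $\bmu$, so $\pi(\bmu)\gs\bmu$.

Suppose $\mu^{(0)}=\vn$. Then $\mu$ is strict, so $\ket\mu$ occurs in $s_{\pi(\bmu)}$ by (L1). The
multidegree of $\ket\mu$ is $(\deg\bmu,0)$, and hence $\deg\pi(\bmu)\gs\deg\bmu$. If the inequality
is strict, then $\pi(\bmu)>\bmu$. If equality holds, then $\pi(\bmu)$ has empty component $0$, and
\eqref{ends} gives $\pi(\bmu)=\bmu$.
\end{proof}

\end{document}
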